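# Decay criteria and two-sided asymptotic supnorm estimates for one-dimensional advection-diffusion equations in arbitrary steady media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u_t+(b(x)u)_x=u_{xx}$ on the line, for an arbitrary bounded drift $b$. For nonnegative integrable data we determine $\limsup_{t\to\infty}\|u(\cdot,t)\|_{L^\infty}$, up to absolute constants, by explicit integrals of $b$. The same integrals give necessary and sufficient conditions for decay, and for decay at any rate $t^{-\gamma}$, $0<\gamma<1$. They also give the two critical exponents that separate decay from unbounded growth, in $L^\infty$ and in $L^p$, for data in $L^p$. Solutions may fail to decay even when there is no nonzero bounded stationary solution. Apart from the behavior at the critical exponents themselves, this answers the questions of Barrionuevo, Oliveira and Zingano for time-independent drifts.

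## §1. Introduction

This paper determines the large time size of solutions of the problem

$$u_t+(b(x)u)_x=u_{xx},\qquad x\in\mathbb R,\ t>0,\tag{1.1a}$$

$$u(\cdot,0)=u_0\in L^{p_0}(\mathbb R)\cap L^\infty(\mathbb R),\qquad 1\le p_0<\infty,\tag{1.1b}$$

where $b$ is any bounded measurable function. Solutions are weak solutions that are bounded on finite time strips, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb R)$.

If $b$ is nondecreasing, Nash's argument gives the decay rate of the heat equation,

$$\|u(\cdot,t)\|_\infty\le K\|u_0\|_1\,t^{-1/2}.\tag{1.2}$$

For general drifts, which may also depend on time, Barrionuevo, Oliveira and Zingano [3] proved that

$$\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le \frac{3\sqrt3}{2\pi}\,\mathcal B\,\|u_0\|_1,\tag{1.3}$$

where $\mathcal B$ is half the asymptotic oscillation of $b$. This bound cannot tell which nonconstant drifts produce decay. In [3, §4] they asked the following questions, both for general drifts and for the autonomous problem (1.1):

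- (*a*), (*b*) For which $b$ does $\|u(\cdot,t)\|_\infty$ tend to zero, or stay bounded, for all solutions?
- (*c*), (*d*) The same two questions for $\|u(\cdot,t)\|_{p_0}$, when $p_0>1$.
- (*e*), (*f*) When does $\|u(\cdot,t)\|_1$ always tend to $|\int u_0|$, and what is the limit otherwise?
- (*g*) If (1.1) has no nontrivial stationary solution, must all solutions decay?

They also asked for the rate of decay. For (1.1), question (*e*) had been answered by Rudnicki [15].

Our answers use three quantities, each obtained from $b$ by integration. Put $m(x)=\exp\int_0^xb$. For a bounded interval $I=(\alpha,\beta)$ let $m(I)=\int_Im$ and $s(I)=\int_I1/m$. For any function of an interval, such as $s$, we write $s(x,y)$ for its value on the interval with endpoints $x,y$. Define

$$G_I(x,y)=\frac{s(\alpha,x\wedge y)\,s(x\vee y,\beta)}{s(I)},\qquad g_I(x,y)=G_I(x,y)\,m(y)\qquad(x,y\in I),\tag{1.4}$$

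$$\tau(I)=\int_Ig_I(x,x)\,dx,\qquad \sigma(I)=\Big(\int_I\int_Ig_I(x,y)\,g_I(y,x)\,dx\,dy\Big)^{1/2}.\tag{1.5}$$

Thus $g_I$ is the Dirichlet Green function of $I$, $\tau(I)$ is its trace, and $\sigma(I)$ is its Hilbert–Schmidt norm.

To see their role, release a unit mass at $x$ and absorb it at the ends of $I$. The time integral of the density at $y$ is $g_I(x,y)$. Most of it accumulates at times within $O(\sigma(I))$ of $\tau(x,y)$, so the density must reach a height of order $g_I(x,y)/\sigma(I)$. We show that, for a suitable $I$, this accounts for every peak of the solution.

For $0\le\gamma<1$ set

$$N_\gamma(I;x,y)=\frac{g_I(x,y)}{\sigma(I)}\big(\sigma(I)+\tau(x,y)\big)^\gamma,\qquad
\Lambda_\gamma(x)=\limsup_{|I|\to\infty,\ I\ni x}\ \sup_{y\in I}N_\gamma(I;x,y).\tag{1.6}$$

For $1<p<\infty$, $p'=p/(p-1)$ and $r\in\{p,\infty\}$ set

$$A_{p,r}=\sup_{I,J,W}\ \frac{|J|^{1/p'}\ \inf_{x\in J}\|g_I(x,\cdot)\|_{L^r(W)}}{1+\sigma(I)+\tau(J)+\tau(W)},\tag{1.7}$$

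where $I$ is any bounded interval and $J,W$ are disjoint subintervals of $I$. With $\sup\emptyset=1$, define

$$p_\infty=\sup\{p>1:A_{p,\infty}<\infty\},\qquad p_*=\sup\{p>1:A_{p,p}<\infty\}.$$

**Main Theorem.** *Let $b\in L^\infty(\mathbb R)$.*

(i) *There are absolute constants $c,C>0$ such that, for every nonnegative $u_0\in L^1\cap L^\infty$,*

$$c\int_{\mathbb R}\Lambda_0\,u_0\,dx\ \le\ \limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\ \le\ C\int_{\mathbb R}\Lambda_0\,u_0\,dx.\tag{1.8}$$

*All solutions with $p_0=1$ tend to zero uniformly if and only if $\Lambda_0(0)=0$.*

(ii) *Let $0<\gamma<1$, and let $u_0\ge0$ be nonzero with compact support. Then $\|u(\cdot,t)\|_\infty$ is $O(t^{-\gamma})$ if and only if $\Lambda_\gamma(0)<\infty$, and it is $o(t^{-\gamma})$ if and only if $\Lambda_\gamma(0)=0$. An estimate $\|u(\cdot,t)\|_\infty\le K\|u_0\|_1t^{-\gamma}$ holds for all solutions and all $t\ge1$ if and only if*

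$$\sup\{N_\gamma(I;x,y):\ |I|\ge1,\ x,y\in I\}<\infty.\tag{1.9}$$

(iii) *Let $p_0>1$. If $p_0<p_\infty$, then $\|u(\cdot,t)\|_\infty\to0$ for every solution. If $p_0>p_\infty$, this norm is unbounded for some solution. The same holds for $\|u(\cdot,t)\|_{p_0}$ with $p_*$ in place of $p_\infty$. For every $p_0>1$ and either norm, all solutions are bounded if and only if all solutions tend to zero.*

With $\gamma=1/2$, condition (1.9) describes exactly the drifts for which (1.2) holds. A solution of positive mass cannot decay faster than $1/t$, because most of its mass stays in an interval of length $O(t)$. Hence (ii) gives the decay exponent for every drift.

Question (*f*) is answered in Theorem 3.2. Question (*g*) has a negative answer, by Theorem 3.5. We do not decide which alternative in (iii) holds at a critical exponent, and we do not treat time-dependent drifts.

When the measure $m\,dx$ satisfies volume doubling and a Poincaré inequality, the fundamental solution obeys the Gaussian bounds of Grigor'yan and Saloff-Coste (see [17]). These hypotheses already fail for $b=1$. In random media, persistent concentration in ever deeper traps goes back to Sinai and Golosov [8]. Localization and delocalization have since been studied under various probabilistic hypotheses, for example in [1, 4, 6], and our counterexample to (*g*) uses the same mechanism. We know of no earlier criterion that applies to an arbitrary drift.

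Several ingredients of the proof are classical. The factorization of passage times is due to Kent [12] and Yamazato [19]. Spectral sums for their mean and variance are familiar from the theory of birth and death chains [5]. The comparison of resolvents with products $s(I)m(I)$ goes back to Kac and Krein [10], and (1.7) is modeled on Muckenhoupt's condition [14].

## §2. A priori estimates

This section bounds the fundamental solution in terms of (1.4) and (1.5). Constants $c,C$ are absolute unless subscripts indicate otherwise. We begin with the standard facts that we need.

The operator $Lf=f''+bf'=(mf')'/m$ is self-adjoint in $L^2(m\,dx)$. Let $P_t=e^{tL}$, let $k_t(x,y)$ be its symmetric kernel with respect to $m\,dy$, and put $\Gamma_t(x,y)=k_t(x,y)m(y)$. Then $P_t1=1$, and the solution of (1.1) is

$$u(y,t)=S(t)u_0(y)=\int u_0(x)\,\Gamma_t(x,y)\,dx.$$

We write $\mathbb P_x,\mathbb E_x$ for the diffusion generated by $L$.

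**(F1)** ([2]) On bounded time intervals, $\Gamma_t$ has two-sided Gaussian bounds. Solutions of $h_t=Lh$ satisfy interior Hölder estimates, and nonnegative ones satisfy the parabolic Harnack inequality. The constants depend on $b$ only through $\|b\|_\infty$. By the semigroup property, $\Gamma_t\le C_b\max\{1,t^{-1/2}\}$ for all $t>0$.

**(F2)** ([11]) The kernel $\Gamma_t$ is totally positive. In particular, $\Gamma_t(x',y)/\Gamma_t(x,y)$ is nonincreasing in $y$ when $x'<x$, and $P_t$ does not increase the number of sign changes. Apply the last property to $\eta^{-1}\mathbf 1_{(y,y+\eta)}$ minus a constant and let $\eta\to0$. This shows that the sets $\{x:\Gamma_t(x,y)\ge\varepsilon\}$ are intervals.

**(F3)** ([13, Lemma 5.5], [7]) A log-concave probability density $\ell$ with mean $a$ and standard deviation $v$ satisfies $\sup\ell\le1/v$ and $\sup\ell\le e\,\ell(a)$. Hence $\ell\ge\ell(\xi)/e$ between $a$ and $\xi$, and so

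$$\ell(\xi)\le 4/(v+|\xi-a|).$$

Log-concavity is preserved by convolutions and by nondegenerate weak limits.

**(F4)** (Sturm–Liouville theory; see [9, Ch. 4], [12].) Let $G_I^\lambda$ be the kernel of $(\lambda-L)^{-1}$ on an interval $I$, with Dirichlet conditions and with respect to $m\,dy$. We omit $I$ when $I=\mathbb R$. This is the reproducing kernel of the form

$$\mathcal E_\lambda(f)=\int(f'^2+\lambda f^2)\,m\,dx$$

on functions vanishing outside $I$. Thus the inverse of the matrix $[G^\lambda_I(x_i,x_j)]$ represents the quadratic form $v\mapsto\min\{\mathcal E_\lambda(f):f(x_i)=v_i\}$.

For bounded $I$ we have $G^0_I=G_I$. Its eigenvalues $\mu_1(I)>\mu_2(I)>\dots>0$ satisfy $\sum\mu_j=\tau(I)$ and $\sum\mu_j^2=\sigma(I)^2$. For $x<y$, let $D_\lambda(x,y)$ be the value at $y$ of the solution of $Lf=\lambda f$ with $f(x)=0$ and $(mf')(x)=1$. Hadamard's factorization gives

$$D_\lambda(x,y)=s(x,y)\prod_j\big(1+\lambda\mu_j(x,y)\big).\tag{2.1}$$

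For $\lambda>0$ and $x\le y$ we have $G^\lambda(x,y)=\varphi(x)\psi(y)$, where $\varphi$ and $\psi$ are the increasing and decreasing positive solutions of $Lf=\lambda f$. Moreover,

$$G^\lambda_{(x,\infty)}(y,y)=D_\lambda(x,y)\frac{\psi(y)}{\psi(x)},\qquad G^\lambda_{(-\infty,y)}(x,x)=D_\lambda(x,y)\frac{\varphi(x)}{\varphi(y)}.\tag{2.2}$$

Both quantities in (2.2) are at most $s(x,y)$.

We record some consequences. If a point splits $I$ into $I'$ and $I''$, then $G_I-G_{I'}-G_{I''}$ is a nonnegative operator of rank one, dominated by $G_I$. Therefore

$$0\le\tau(I)-\tau(I')-\tau(I'')\le\sigma(I).\tag{2.3}$$

For $J\subset I$ the operator $G_I-G_J$ is nonnegative, so $\mu_j(J)\le\mu_j(I)$. Also $G_J\le s(J)/4$. Hence

$$0\le\sigma(I)-\sigma(J)\le\tau(I)-\tau(J),\qquad \sigma(J)\le\tau(J)\le\tfrac14s(J)m(J).\tag{2.4}$$

Since $b$ is bounded, $g_I$ and $\tau(I)$ are bounded when $|I|$ is bounded. Summing over unit subintervals gives $\sigma(I)^2\ge c_b|I|$ for $|I|\ge1$. We can therefore fix $t_0=t_0(b)\ge1$ such that

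$$\sigma(x,y)+|t-\tau(x,y)|\ge1\qquad\text{for all }x,y\text{ and all }t\ge t_0.\tag{2.5}$$

Our first estimate is a lower bound.

**Theorem 2.1.** *For every bounded interval $I$ and all $x,y\in I$,*

$$\int_{\{t>0:\ |t-\tau(x,y)|\le4\sigma(I)\}}\Gamma_t(x,y)\,dt\ \ge\ \tfrac34\,g_I(x,y).\tag{2.6}$$

**Proof.** After division by $m(y)$ the claim is symmetric, so let $x\le y$ and $I=(\alpha,\beta)$. The Dirichlet heat kernel $k^I_t(x,y)\le k_t(x,y)$ has Laplace transform $D_\lambda(\alpha,x)D_\lambda(y,\beta)/D_\lambda(\alpha,\beta)$. By (2.1), $k^I_t(x,y)/G_I(x,y)$ is a probability density in $t$ with mean $\tau(I)-\tau(\alpha,x)-\tau(y,\beta)$ and variance at most $\sigma(I)^2$. By (2.3), the mean lies within $2\sigma(I)$ of $\tau(x,y)$. Chebyshev's inequality gives (2.6). $\square$

For the upper bound, let $T>0$ and $x<y$, and put

$$R_T(x)=G^{1/T}(x,x),\qquad R^x_T(y)=G^{1/T}_{(x,\infty)}(y,y),\qquad Q_T(x,y)=\frac{R_T(x)\,R_T^x(y)}{s(x,y)}.$$

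By the spectral theorem, $R_T$ and $R^x_T$ increase with $T$, while $R_T/T$ and $R^x_T/T$ decrease. Hence

$$Q_T\le Q_{T'}\le(T'/T)^2Q_T\qquad(T\le T').\tag{2.7}$$

For $0\le\vartheta\le t$, let $k_t^\vartheta$ and $\Gamma_t^\vartheta$ be the time averages of $k$ and $\Gamma$ over $[t-\vartheta,t+\vartheta]$. For $\vartheta=0$ they are $k_t$ and $\Gamma_t$.

**Theorem 2.2.** *Let $x<y$, $t>0$ and $T=\vartheta+\sigma(x,y)+|t-\tau(x,y)|$. Then*

$$k^\vartheta_t(x,y)\le C\,Q_T(x,y)/T.\tag{2.8}$$

**Proof.** By (2.1) and (2.2),

$$G^\lambda(x,y)=Q_{1/\lambda}(x,y)\prod_j(1+\lambda\mu_j(x,y))^{-1}.$$

The first factor is the Laplace transform of $n=f_1*f_2/s(x,y)$, where $f_1(t)=k_t(x,x)$ and $f_2(t)=k_t^{(x,\infty)}(y,y)$ are nonincreasing. Splitting the convolution at its midpoint gives

$$n(\xi)\le\frac{4}{\xi\,s(x,y)}\int_0^{\xi/2}f_1\int_0^{\xi/2}f_2\le\frac{4e\,Q_\xi}{\xi}.$$

We also have $\int_0^Tn\le e\,Q_T$.

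Let $Z=U+\sum_j\mu_j(x,y)E_j$, where the $E_j$ are standard exponential variables, $U$ is uniform on $[-\vartheta,\vartheta]$, and all are independent. The density $\ell$ of $Z$ is log-concave. Its mean is $\tau(x,y)$, and its standard deviation lies between $\frac12(\vartheta+\sigma(x,y))$ and $\vartheta+\sigma(x,y)$. By uniqueness of Laplace transforms, for almost every $t$,

$$k^\vartheta_t(x,y)=\int_0^\infty n(\xi)\,\ell(t-\xi)\,d\xi.$$

For $\xi\le T/4$, (F3) gives $\ell(t-\xi)\le16/T$, so this range contributes at most $CQ_T/T$. For $\xi>T/4$, (2.7) gives $n(\xi)\le C(1+\xi/T)Q_T/T$. Since $\mathbb E|t-Z|\le T$, this range also contributes at most $CQ_T/T$. Both sides of (2.8) are continuous in $t$, so the bound holds for every $t$. $\square$

The next result replaces the resolvents by the Green function of a single interval.

**Theorem 2.3.** *Let $K$ be a compact interval with $\sigma(K)\le T$. There is a bounded open interval $I\supset K$ such that $\sigma(I)\le7T$ and $Q_T(x,y)\le9\,G_I(x,y)$ for all $x<y$ in $K$.*

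**Proof.** Let $K=[x_1,x_2]$. On $K$ put $e_1=s(\cdot,x_2)/s(K)$ and $e_2=1-e_1$, and let $n_i=\int_Ke_i^2m$. Choose $K_1=(\alpha,x_1)$ and $K_2=(x_2,\beta)$ so that

$$s(K_i)\,\big(m(K_i)+n_i\big)=T,\qquad i=1,2.\tag{2.9}$$

This is possible by continuity, since $s(K_i)m(K_i)\ge|K_i|^2$. Let $I=(\alpha,\beta)$. Extend $e_i$ to $K_i$ as the solution of $Lf=0$ equal to $1$ at $x_i$ and $0$ at the other endpoint, and by zero elsewhere.

Orthogonal decomposition with respect to $\mathcal E_0$ gives

$$G_I=G_{K_1}+G_K+G_{K_2}+\sum_{i,j=1}^2G_I(x_i,x_j)\,e_i\otimes e_j.$$

Each of the first three terms has Hilbert–Schmidt norm at most $T$. The last term is a nonnegative operator. Its trace is at most $4T$, because $G_I(x_i,x_i)\le s(K_i)$ and $\int e_i^2m\le m(K_i)+n_i$. Thus $\sigma(I)\le7T$.

Let $\lambda=1/T$, let $f$ have finite energy, and put $v_i=f(x_i)$. We claim that

$$\frac{v_1^2}{s(K_1)}+\frac{v_2^2}{s(K_2)}\le2\,\mathcal E_\lambda(f).\tag{2.10}$$

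Replacing $f$ by $|f|$, we may assume $f\ge0$. By the Cauchy–Schwarz inequality and (2.9),

$$v_i^2\,m(K_i)\le2\int_{K_i}f^2m+2T\int_{K_i}f'^2m.$$

On $K$ write $f=v_1e_1+v_2e_2+f_0$. Then $\int_Kf_0^2m\le\mu_1(K)\int_Kf_0'^2m\le T\int_Kf'^2m$, so

$$n_1v_1^2+n_2v_2^2\le\int_K(f-f_0)^2m\le2\int_Kf^2m+2T\int_Kf'^2m.$$

Adding these three inequalities and using (2.9) proves (2.10).

Let $\tilde f$ equal $f$ on $K$, $v_ie_i$ on $K_i$, and $0$ outside $I$. By (2.10), $\mathcal E_0(\tilde f)\le3\,\mathcal E_\lambda(f)$. By (F4), the $2\times2$ matrices at any two points $x<y$ of $K$ therefore satisfy $[G^\lambda]\le3[G_I]$ as quadratic forms. Their determinants are $s(x,y)Q_T(x,y)$ and $s(x,y)G_I(x,y)$, respectively. This gives the result. $\square$

Theorems 2.2 and 2.3 and the symmetry of $k_t$ yield the counterpart of (2.6):

$$\Gamma_t(x,y)\le C\sup_{I\ni x,y}\ \frac{g_I(x,y)}{\sigma(I)+|t-\tau(x,y)|}\qquad(x\ne y,\ t>0).\tag{2.11}$$

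This suffices for parts (i) and (ii) of the Main Theorem. Part (iii) needs two more estimates. For $z<a$ put

$$\Theta_r(z,a,\vartheta)=\sup\Big\{\frac{\|g_I(z,\cdot)\|_{L^r(W)}}{1+\vartheta+\sigma(I)+\tau(W)}:\ I\ni z,\ \ W\text{ an interval in }I\cap(a,\infty)\Big\}.$$

Use Theorems 2.2 and 2.3 together with (2.5), and shrink $W$ to the point $y$. This gives

$$\Gamma^\vartheta_t(z,y)\le C\,\Theta_\infty(z,a,\vartheta)\qquad(y>a,\ t\ge t_0).\tag{2.12}$$

In the $L^p$ version many time scales contribute at once. We show that, after discarding a mass $\varepsilon$, they fall into only $O(\log(e/\varepsilon))$ groups.

**Theorem 2.4.** *Let $1<p<\infty$, $z<a$, $t\ge t_0$ and $0<\varepsilon\le1$. For every set $E\subset(a,\infty)$ of finite positive measure,*

$$\int_E\Gamma^\vartheta_t(z,y)\,dy\le\varepsilon+C_p\,\Theta_p(z,a,\vartheta)\,|E|^{1/p'}\log(e/\varepsilon).\tag{2.13}$$

**Proof.** Write $\Theta=\Theta_p(z,a,\vartheta)$. Call a set *good* if the $L^p$ norm of $\Gamma_t^\vartheta(z,\cdot)$ on its intersection with $(a,\infty)$ is at most $C_p\Theta$. By Hölder's inequality, it suffices to cover $(z,\infty)$ by $C\log(e/\varepsilon)$ good sets and a set of $\Gamma^\vartheta_t(z,\cdot)$-mass at most $\varepsilon$.

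Define $y_*>z$ by $\tau(z,y_*)=t$, and put

$$T_0=\vartheta+\sigma(z,y_*),\qquad\delta(y)=T_0+|t-\tau(z,y)|.$$

By (2.5), $T_0\ge1$. By (2.4), $\sigma(z,y)\le\delta(y)$, and the number $T$ of Theorem 2.2 lies between $\delta(y)/2$ and $2\delta(y)$. Hence

$$k_t^\vartheta(z,y)\le C\,Q_{\delta(y)}(z,y)/\delta(y).\tag{2.14}$$

Let $T\ge T_0$, and let $W\subset(a,\infty)$ be an interval on which $\sigma(z,\cdot)\le T$ and $\tau(z,\cdot)$ varies by at most $T$. Then $\tau(W)\le T$, and Theorem 2.3 with $K=[z,\sup W]$ gives

$$\|m\,Q_T(z,\cdot)\|_{L^p(W)}\le C\,\Theta\,T.\tag{2.15}$$

By (2.14), and by (2.15) with $4T$ in place of $T$, every set $\{T\le\delta\le2T\}$ is good.

We also need a tail bound. The mass beyond $y$ is at most the probability of reaching $y$ by time $t+\vartheta$, which is at most $e^{\lambda(t+\vartheta)}\varphi(z)/\varphi(y)$. By (2.1) and (2.2), for every $\lambda>0$,

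$$\int_y^\infty\Gamma^\vartheta_t(z,\eta)\,d\eta\le\min\Big\{1,\frac{R_{1/\lambda}(z)}{s(z,y)}\Big\}\ \frac{e^{\lambda(t+\vartheta)}}{\prod_j(1+\lambda\mu_j(z,y))}.\tag{2.16}$$

*Step 1: the region near and beyond $y_*$.* For $y>y_*$ take $\lambda=1/T_0$. Use $\log(1+\xi)\ge\xi-\xi^2/2$, together with $\mu_j(z,y)\ge\mu_j(z,y_*)$ and $\lambda\mu_j(z,y_*)\le1$. This gives

$$\prod_j(1+\lambda\mu_j(z,y))\ge e^{\lambda t-1/2}\Big(1+\frac\lambda2\big(\tau(z,y)-t\big)\Big).$$

So the mass beyond $y$ is at most $9T_0/\delta(y)$, and the set $\{y>y_*:\delta(y)>18T_0/\varepsilon\}$ has mass at most $\varepsilon/2$. The set $\{\delta\le18T_0/\varepsilon\}$ is covered by $C\log(e/\varepsilon)$ good sets.

The set $\{\tau(z,\cdot)\le t/2\}$ is also good, since $\delta$ varies on it by a factor at most $2$. There remains the interval

$$Y=\{y\in(z,y_*):\ \tau(z,y)\ge t/2,\ \delta(y)\ge3T_0\}.$$

*Step 2: resolvent bounds on $Y$.* If $\xi$ is an endpoint of an interval $J$, then

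$$f(\xi)^2\le\frac2{m(J)}\int_Jf^2m+2s(J)\int_Jf'^2m.$$

By (2.4) and (F4), it follows that $R_T(\xi)\le2s(J)$ whenever $\tau(J)\ge T/4$.

For $y\in Y$ we have $\tau(z,y)\ge2\delta(y)/3$, and (2.3) gives $\tau(y,y_*)\ge\delta(y)-2T_0\ge\delta(y)/3$. Therefore $R_{\delta(y)}(z)\le2s(z,y)$, and for every $T\ge T_0$,

$$R^z_{\delta(y)}(y)\le2\min\{s(z,y),s(y,y_*)\}\le4\,G_{(z,y_*)}(y,y)\le8\,R^z_T(y).\tag{2.17}$$

The last inequality follows from the eigenfunction expansion on $(z,y_*)$, since $\mu_1(z,y_*)\le T$, and from domain monotonicity.

*Step 3: covering $Y$.* The function $\chi(y)=R_{\delta(y)}(z)/s(z,y)$ decreases on $Y$. By (2.16) with $\lambda=1/\delta(y)$, the mass beyond $y$ is at most $e^{3/2}\chi(y)$. So the part of $Y$ where $\chi\le\varepsilon/9$ has mass at most $\varepsilon/2$. For $y'<y''$ in the rest of $Y$,

$$R_{\delta(y'')}(z)\le R_{\delta(y')}(z)\le2s(z,y'')\le(18/\varepsilon)\,R_{\delta(y'')}(z).$$

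The rest of $Y$ thus splits into at most $C\log(e/\varepsilon)$ intervals, on each of which $R_{\delta(y)}(z)$ varies by a factor at most $2$.

Take one such interval, and let $T$ be the infimum of $\delta$ on it. By (2.14) and (2.17), $k^\vartheta_t(z,y)\le CQ_T(z,y)/\delta(y)$ there. Apply (2.15) to each piece $\{iT\le\delta<(i+1)T\}$, $i\ge1$. The $L^p$ norm on the whole interval is at most $C\Theta(\sum_ii^{-p})^{1/p}$, so the interval is good. $\square$

We can now bound the length of an interval of sources that all contribute to the same target.

**Theorem 2.5.** *Let $1<p<\infty$, $t\ge t_0$, $\varepsilon>0$ and $J=[x_1,x_2]$.*

(1) *If $y>x_2$ and $\Gamma_t(\cdot,y)\ge\varepsilon$ on $J$, then $\varepsilon|J|^{1/p'}\le CA_{p,\infty}$.*

(2) *If $E\subset(x_2,\infty)$ has finite measure and $P_t\mathbf 1_E\ge\varepsilon$ on $J$, then*

$$\varepsilon|J|^{1/p'}\le C_pA_{p,p}\,|E|^{1/p'}\log(e/\varepsilon).$$

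**Proof.** In case (1) let $h(\cdot,t)=\Gamma_t(\cdot,y)$ and $r=\infty$. In case (2) let $h(\cdot,t)=P_t\mathbf 1_E$ and $r=p$. Choose $w\in J$ with $s(x_1,w)=s(w,x_2)$, and let $\zeta$ be the exit time from $J$.

Since $G_J(\xi,\eta)\le G_J(\eta,\eta)\le2G_J(w,\eta)$, we have $\mathbb E_\xi\zeta\le\tau(J)$ for all $\xi$, and $\mathbb E_w\zeta\ge\tau(J)/2$. The Markov property gives $\mathbb E_w\zeta^2\le2\tau(J)\mathbb E_w\zeta$. By the Paley–Zygmund inequality, $\mathbb P_w(\zeta>\tau(J)/4)\ge1/16$. Thus $h(w,\cdot)\ge\varepsilon/16$ on $[t,t+\tau(J)/4]$. We also have $h(x_1,t)\ge\varepsilon$.

Apply (2.12) in case (1), and (2.13) with $\varepsilon/32$ in case (2). We obtain

$$\Theta_r(x_1,x_2,0)>\kappa,\qquad\Theta_r\big(w,x_2,\tau(J)/8\big)>\kappa,\tag{2.18}$$

where $\kappa=c\varepsilon$ in case (1) and $\kappa=c_p\varepsilon|E|^{-1/p'}/\log(e/\varepsilon)$ in case (2). It remains to show that $\kappa|J|^{1/p'}\le CA_{p,r}$.

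Take $I,W$ realizing the second inequality in (2.18). The function $g_I(x,\eta)$ increases with $x$ for $x<\eta$. So (1.7), applied to $[w,x_2]$, gives $\kappa(x_2-w)^{1/p'}\le8A_{p,r}$.

Now take $I=(\alpha,\beta)$ and $W$ realizing the first inequality. Split $[x_1,w]$ into the intervals

$$J_j=\{x\in[x_1,w]:\ 2^j\le s(\alpha,x)/s(\alpha,x_1)<2^{j+1}\},\qquad j\ge0.$$

Both components of $I\setminus J_j$ have $s$-measure at least $s(J_j)$. Hence $G_I\ge s(J_j)/3$ on $J_j\times J_j$, and

$$\sigma(I)\ge s(J_j)m(J_j)/3\ge\tau(J_j).$$

On $J_j\times W$ we have $g_I(x,\eta)\ge2^jg_I(x_1,\eta)$. So (1.7) gives $2^j\kappa|J_j|^{1/p'}\le2A_{p,r}$. Summing over $j$ yields $\kappa(w-x_1)^{1/p'}\le4A_{p,r}$. $\square$

By reflection, Theorem 2.5 also holds for targets to the left of $J$.

## §3. Large time estimates

We first treat point sources, then integrable data, and finally data in $L^p$.

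**Theorem 3.1.** *For $0\le\gamma<1$ and $x\in\mathbb R$,*

$$c(1-\gamma)\Lambda_\gamma(x)\le\limsup_{t\to\infty}t^\gamma\|\Gamma_t(x,\cdot)\|_\infty\le C\Lambda_\gamma(x).\tag{3.1}$$

*Moreover, $\sup_{t\ge1}\sup_{x,y}t^\gamma\Gamma_t(x,y)$ is finite if and only if (1.9) holds.*

**Proof.** Write $\sigma=\sigma(I)$ and $\tau=\tau(x,y)$. We have

$$\Big(\frac t{\sigma+\tau}\Big)^\gamma\le1+\frac{|t-\tau|}{\sigma}.$$

Use this in (2.11) for $|I|\ge R$. For $|I|<R$, both $g_I$ and $\tau$ are bounded. Hence, for $t$ large in terms of $R$ and $b$,

$$t^\gamma\Gamma_t(x,y)\le C\sup_{|I|\ge R,\ I\ni x,y}N_\gamma(I;x,y)+C_{R,b}\,t^{\gamma-1}.\tag{3.2}$$

Conversely, suppose that $\|\Gamma_t(x,\cdot)\|_\infty\le Kt^{-\gamma}$ for $t\ge t_1$. The integral of $t^{-\gamma}$ over the time set in (2.6) is at most $C\sigma(\sigma+\tau)^{-\gamma}/(1-\gamma)$, as one sees by treating $\tau\ge8\sigma$ and $\tau<8\sigma$ separately. Times $t<t_1$ contribute at most $C_{t_1,b}$ to (2.6), and they occur only if $\tau\le4\sigma+t_1$. Thus

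$$N_\gamma(I;x,y)\le\frac{CK}{1-\gamma}+C_{t_1,b}\frac{(5\sigma+t_1)^\gamma}{\sigma}.\tag{3.3}$$

Since $\sigma(I)\to\infty$ as $|I|\to\infty$, (3.2) and (3.3) give (3.1). Both are uniform in $x$. Taking $R=t_1=1$, and using (F1) for bounded times, gives the last assertion. $\square$

To pass to general data we need the bounded solutions of $Lh=0$. If $s(\mathbb R)<\infty$, put $h_+(x)=s(-\infty,x)/s(\mathbb R)$ and $h_-=1-h_+$. Otherwise put $h_+=h_-=1/2$. Every bounded solution of $Lh=0$ is $c_+h_++c_-h_-$, where $c_\pm$ are its limits at $\pm\infty$.

**Theorem 3.2.** *Part* (i) *of the Main Theorem holds. In addition, every solution with $p_0=1$ satisfies*

$$\lim_{t\to\infty}\|u(\cdot,t)\|_1=\Big|\int u_0h_+\,dx\Big|+\Big|\int u_0h_-\,dx\Big|.\tag{3.4}$$

Formula (3.4) is in substance known; compare [15] and Rösler's description of the tail $\sigma$-field [16]. We include it because it follows from the same argument.

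**Proof.** We first recall why a bounded solution of $h_t=Lh$ on $\mathbb R\times\mathbb R$ is independent of $t$. Fix $\eta>0$, put $v=h(\cdot,\cdot+\eta)-h$, and suppose that $M=\sup v>0$. Given $n$, apply Harnack's inequality to $M-v$ at a point $(x,t)$ where $v$ is close enough to $M$. It gives $v(x,t-j\eta)\ge M/2$ for $1\le j\le n$. Then $h(x,t)-h(x,t-n\eta)\ge nM/2$, which is impossible for large $n$. The same applies to $-h$, so $v=0$.

Let $\omega(x)=\limsup_t\|\Gamma_t(x,\cdot)\|_\infty$. By (F1) and Fatou's lemma,

$$\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le\int\omega\,|u_0|\,dx.$$

Let $\mathcal H$ be the set of locally uniform limits of sequences $\Gamma_{t_n}(\cdot,y_n)$ with $t_n\to\infty$. By (F1), every such sequence has a convergent subsequence, and each limit is a time slice of a bounded solution on $\mathbb R\times\mathbb R$. So $\omega=\sup_{h\in\mathcal H}h$, and each $h\in\mathcal H$ equals $c_+h_++c_-h_-$ with $c_\pm\ge0$.

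If $u_0\ge0$, dominated convergence gives, for each $h\in\mathcal H$,

$$\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\ge\int u_0h\ge c_\pm\int u_0h_\pm.$$

Take the suprema of $c_+$ and $c_-$ separately and add. We obtain $\int\omega u_0\le2\limsup_t\|u(\cdot,t)\|_\infty$. With (3.1) this proves (1.8). Since $h_\pm>0$, the function $\omega$ vanishes either everywhere or nowhere. This completes the proof of (i).

The integrals $\int uh_\pm$ are conserved and $h_++h_-=1$, so $\|u(\cdot,t)\|_1$ is at least the right side of (3.4). On the other hand,

$$\|u(\cdot,t)\|_1=\int u_0\,P_t\big(\operatorname{sgn}u(\cdot,t)\big)\,dx.$$

Along a sequence $t\to\infty$, the second factor converges locally uniformly to some $c_+h_++c_-h_-$ with $|c_\pm|\le1$. Since $\|u(\cdot,t)\|_1$ is nonincreasing, (3.4) follows. $\square$

**Theorem 3.3.** *Let $1<p<\infty$ and $r\in\{p,\infty\}$. Suppose that $\|u(\cdot,t)\|_r$ is bounded for every $u_0\in L^p\cap L^\infty$. Then $A_{p,r}<\infty$, and $\|u(\cdot,t)\|_r\to0$ for every such $u_0$.*

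**Proof.** The operator $S(1)$ maps $L^p$ into $L^p\cap L^\infty$. By the uniform boundedness principle and (F1), there is $M$ with

$$\|S(t)\|_{L^p\to L^r}\le M\max\{1,t^{-1/2}\}\qquad(t>0).\tag{3.5}$$

Take $I,J,W$ as in (1.7). By (2.3), $\tau(x,y)$ varies on $J\times W$ by at most $\tau(J)+\tau(W)+2\sigma(I)$. So all the time sets in (2.6) lie in one interval $\mathcal T\subset(0,\infty)$ of length at most $\tau(J)+\tau(W)+10\sigma(I)$. On $J\times W$, the function $g_I$ is a product of a function of $x$ and a function of $y$. Integrating (2.6) over $J$ and taking the $L^r(W)$ norm therefore gives

$$\tfrac34\,|J|\inf_{x\in J}\|g_I(x,\cdot)\|_{L^r(W)}\le\int_{\mathcal T}\|S(t)\mathbf 1_J\|_r\,dt\le M(2+|\mathcal T|)\,|J|^{1/p}.$$

Thus $A_{p,r}\le CM$.

In both cases $S(t):L^p\to L^\infty$ is bounded uniformly for $t\ge1$, say by $M_1$. Fix $y$, and put $h(x,t)=\Gamma_t(x,y)$ and $H(t)=\max_xh(x,t)$. Then $\|h(\cdot,t)\|_{p'}\le M_1$. At a maximum point $x$ of $h(\cdot,t+1)$, the Gaussian lower bound gives, for any $R>0$,

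$$H(t)-H(t+1)=\int\Gamma_1(x,\xi)\big(H(t)-h(\xi,t)\big)\,d\xi\ge c_{R,b}\big(RH(t)-M_1R^{1/p}\big).$$

The function $H$ is nonincreasing and $H(1)\le C_b$. It drops by a fixed amount per unit time as long as $H\ge2M_1R^{-1/p'}$. Since $R$ is arbitrary and the constants do not depend on $y$, we get $\|S(t)\|_{L^1\to L^\infty}\to0$.

As $S(t)$ is a contraction on $L^1$, it follows that $\|S(t)u_0\|_r\to0$ for $u_0\in L^1\cap L^\infty$. By (3.5) and density, this extends to all $u_0\in L^p$. $\square$

The converse holds with an arbitrarily small loss in the exponent.

**Theorem 3.4.** *Let $1<p_0<p<\infty$. If $A_{p,\infty}<\infty$, then $\sup_{t\ge1}\|S(t)\|_{L^{p_0}\to L^\infty}<\infty$. If $A_{p,p}<\infty$, then $\sup_{t>0}\|S(t)\|_{L^{p_0}\to L^{p_0}}<\infty$.*

**Proof.** By (F1) we need only consider $t\ge t_0$.

Suppose that $A_{p,\infty}<\infty$. By (F2), the set $\{x:\Gamma_t(x,y)\ge\varepsilon\}$ is an interval. Theorem 2.5(1), applied on each side of $y$, bounds its length by $C_p(A_{p,\infty}/\varepsilon)^{p'}$. Since also $\Gamma_t\le C_b$, the functions $\Gamma_t(\cdot,y)$ are uniformly bounded in $L^{p_0'}$. This is the first assertion.

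Now suppose that $A_{p,p}<\infty$. Let $E$ have finite measure, let $0<\varepsilon<1$, and put $l=\log(e/\varepsilon)$. We shall prove that

$$|\Omega|\le C_p\,(A_{p,p}/\varepsilon)^{p'}\,l^{\,2p'+2}\,|E|,\qquad\text{where }\ \Omega=\{x:P_t\mathbf 1_{E\cap(x,\infty)}(x)>\varepsilon\}.\tag{3.6}$$

Let $\Phi(x,y)=\int_y^\infty\Gamma_t(x,\eta)\,d\eta$. This function is continuous, nondecreasing in $x$, and strictly decreasing in $y$. For each power of two $\theta\in[\varepsilon/8,1/2]$ set

$$Y_\theta(x)=\big\{y:\ \theta\le\Phi(x,y)\le\min\{2\theta,\,1-\varepsilon/4\}\big\}.$$

There are at most $Cl$ such sets, and together they carry all but $\varepsilon/2$ of the mass of $\Gamma_t(x,\cdot)$. So $\Omega$ is covered by the closed sets

$$\Omega_\theta=\{x:P_t\mathbf 1_{E_x}(x)\ge c\varepsilon/l\},\qquad E_x=E\cap(x,\infty)\cap Y_\theta(x).$$

Fix $\theta$. For $x\in\Omega_\theta$ define $y_x$ by $\Phi(x,y_x)=\theta$, and choose $x^-<x$ with $\Phi(x^-,y_x)=\theta/2$. By (F2), for $x'\in[x^-,x]$ and $y\le y_x$,

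$$\frac{\Gamma_t(x',y)}{\Gamma_t(x,y)}\ge\frac{\Phi(x',y_x)}{\Phi(x,y_x)}\ge\frac12.$$

Hence $P_t\mathbf 1_{E_x}\ge c\varepsilon/(2l)$ on $[x^-,x]$. The set $E_x$ lies to the right of this interval, so Theorem 2.5(2) gives

$$x-x^-\le C_p\,(A_{p,p}\,l^2/\varepsilon)^{p'}\,|E_x|.\tag{3.7}$$

Let $\mathcal K\subset\Omega_\theta$ be compact. Put $x_1=\max\mathcal K$, and let $x_{i+1}=\max(\mathcal K\cap(-\infty,x_i^-])$ as long as this set is nonempty. The process stops. Otherwise $x_i$ and $x_i^-$ would have a common limit, and the continuity of $\Phi$ would give $\theta=\theta/2$. The intervals $[x_i^-,x_i]$ cover $\mathcal K$.

We next bound the overlap of the sets $E_{x_i}$. If $j>i$ and $y\in Y_\theta(x_i)$, then (F2) gives

$$\frac{1-\Phi(x_j,y)}{1-\Phi(x_i,y)}\ge\frac{1-\Phi(x_j,y_{x_i})}{1-\Phi(x_i,y_{x_i})}\ge\frac{1-\theta/2}{1-\theta}\ge1+\frac\theta2.$$

So if $y$ belongs to $n$ of the sets $Y_\theta(x_i)$, then

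$$(1+\theta/2)^{n-1}\max\{1-2\theta,\ \varepsilon/4\}\le1.$$

This gives $n\le9$ when $\theta\le1/4$, and $n\le Cl$ when $\theta=1/2$. Thus $\sum_i|E_{x_i}|\le Cl|E|$. Summing (3.7) over $i$, taking the supremum over $\mathcal K$, and summing over $\theta$ proves (3.6).

Together with its mirror image, (3.6) bounds the measure of $\{P_t\mathbf 1_E>2\varepsilon\}$. Since $P_t\mathbf 1_E\le1$, we obtain $\|P_t\mathbf 1_E\|_q\le K_q|E|^{1/q}$ for every $q>p'$, with $K_q$ independent of $t$ and $E$.

By the Stein–Weiss interpolation theorem [18, Ch. V], a linear operator that satisfies such bounds on indicator functions for two exponents is bounded on $L^q$ for every $q$ strictly between them. So the $P_t$ are uniformly bounded on $L^{p_0'}(dx)$. Their adjoints $S(t)$ are then uniformly bounded on $L^{p_0}$. $\square$

**Proof of the Main Theorem.** Part (i) is Theorem 3.2. If $u_0\ge0$ is nonzero with compact support, Harnack's inequality gives

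$$K^{-1}\Gamma_{t-1}(0,y)\le u(y,t)\le K\,\Gamma_{t+1}(0,y)\qquad(t\ge2,\ y\in\mathbb R),$$

with $K=K(u_0,b)$. So (ii) follows from Theorem 3.1. Part (iii) follows from Theorems 3.3 and 3.4. $\square$

We now apply the criterion to question (*g*). In the following family the traps are always the same, and decay depends only on their spacing.

**Theorem 3.5.** *Let $x_1\ge4$ and $x_{k+1}-x_k\ge4k+4$. Let $b=-1$ on the intervals $(x_k,x_k+k)$ and $b=1$ elsewhere. Then (1.1a) has no nonzero bounded stationary solution. All solutions with $p_0=1$ tend to zero uniformly if and only if $x_ke^{-2k}\to\infty$. The same holds for the smooth drift obtained by mollifying $b$.*

For example, take $x_k=4^k$. By (1.8) and comparison, no nonzero nonnegative solution decays. So (*g*) has a negative answer for every $p_0$.

**Proof.** Put $V=\log m$, $a_+(y)=m(y)\,s(y,\infty)$ and $a_-(y)=m(-\infty,y)/m(y)$. We have $|V'|=1$, and $V$ takes each value at most three times. Therefore

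$$a_+(y)\le3\exp\Big(V(y)-\min_{\xi\ge y}V(\xi)\Big),\qquad a_-(y)\le3\exp\Big(\max_{\xi\le y}V(\xi)-V(y)\Big).$$

Both exponents vanish outside the disjoint intervals $B_k=[x_k-k,x_k+2k]$. At $y=x_k+\xi\in B_k$ they equal $(k-|\xi|)_+$ and $(k-|\xi-k|)_+$, respectively. So $a_+^2a_-\le27e^{2k-|\xi|}$ on $B_k$.

Stationary solutions have the form $c_1m+c_2a_+$. Since $m(y)\to\infty$ as $y\to\infty$, and $a_+\le3$ outside the $B_k$, boundedness forces $c_1=0$. Since $a_+(x_k)\ge e^k-1$, it then forces $c_2=0$.

Let $I_k=(-1,x_k+k)$. Because $s(-1,\infty)\le3e$, we have $g_{I_k}(0,x_k)\ge ce^k$. The bound $G_I(\xi,\eta)\le s(\xi\vee\eta,\infty)$ gives

$$\sigma(I_k)^2\le2\int_{I_k}a_+^2a_-\le C(x_k+e^{2k}).$$

So $\Lambda_0(0)>0$ unless $x_ke^{-2k}\to\infty$.

Conversely, $g_I(0,y)\le a_+(y)$ for every $I\ni0,y$. This is at most $3$ outside the $B_k$. For $y\in B_k$ it is at most $3e^k$, while $\sigma(I)^2\ge c|I|\ge cx_k$. So $x_ke^{-2k}\to\infty$ implies $\Lambda_0(0)=0$.

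Mollification changes $V$ by a bounded function. It therefore changes each quantity above by a bounded factor, and the conclusions persist. $\square$

## §4. Concluding remarks

The last observation is general. If $\int_0^x(b-\tilde b)$ is bounded, then $g_I$, $\tau$ and $\sigma$ for $b$ and $\tilde b$ are comparable, uniformly in $I$. Consequently *decay for integrable data, the rates in part* (ii)*, and the exponents $p_\infty$ and $p_*$ depend only on the potential $\int_0^xb$ modulo bounded functions.* No doubling assumption is needed. For instance, the drift $5\cos x$ of [3, Fig. 1] is equivalent to $b=0$. Its decay rate is therefore $t^{-1/2}$, in agreement with periodic homogenization.

The two critical exponents can differ. Let $b=1$ for $x<0$ and $b=0$ for $x>0$, and put $d=|I\cap(0,\infty)|$. Then $g_I\le1+d$, $\sigma(I)\ge cd^2$ and $1+\tau(J)\ge c|J|$, so $A_{2,\infty}<\infty$. Now take $I=(-d^2,d)$, $J=(1-d^2,0)$ and $W=(0,d/2)$, with $d$ large. Then $\tau(I)\le Cd^2$ and $g_I\ge cd$ on $J\times W$. Hence $A_{p,\infty}\ge cd^{2/p'-1}$ and $A_{p,p}\ge cd^{1/p'}$. Thus $p_\infty=2$ and $p_*=1$.

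The following problems remain open.

(*A*) Decide part (iii) at $p_0=p_\infty$ and at $p_0=p_*$. In particular, does $A_{p,p}<\infty$ imply that $S(t)$ is uniformly bounded on $L^p$ itself?

(*B*) Find the decay rate for data that change sign. Our upper bounds apply to such data, but cancellation can make the decay faster.

(*C*) Find comparable criteria for drifts $b(x,t)$, or in higher dimensions. The factorization used in Theorem 2.2 is not available in either setting.
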